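\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\labelenumi{\textup{(\arabic{enumi})}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Singularity of energy measures on arbitrary inhomogeneous Sierpinski gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on every inhomogeneous Sierpinski gasket with finitely many levels and in every dimension, energy measures are singular to all reference measures of product type. This settles a conjecture of Hino and Yasui. The statement fails for every infinite set of levels. In the plane, we show that the transition occurs when about $\sqrt n$ levels are used in the $n$th generation.
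\end{abstract}

\section{Introduction}
For diffusions on fractals, the energy of a function typically lives on a set that the reference measure does not see. This was discovered by Kusuoka~\cite{Ku89} and extended to many self-similar sets in \cite{BST99,Hi05,HN06}. Kajino and Murugan~\cite{KM20} derived it from sub-Gaussian heat kernel estimates; see also \cite{Kaj}. Hino and Yasui~\cite{HY} considered planar gaskets in which each cell is subdivided at its own level, taken from a finite set $T$, so that neither self-similarity nor such estimates need be available. They proved singularity under either of two conditions: (A) no corner weight of the reference measure equals the corresponding resistance factor, or (B) the levels recur in a certain way along the corners of typical cells. They conjectured that both conditions are superfluous \cite[Section~5\,(3)]{HY}.

We prove this conjecture in all dimensions, with an exponential rate, and then ask whether $T$ has to be finite. For every infinite $T$ there are counterexamples. In the plane, singularity survives if the number of levels in generation $n$ is at most $\sqrt n$ divided by a power of $\log n$, and it can fail if that number is $\sqrt n\log n$. Scale irregular gaskets, random recursive gaskets and uniform measures need no restriction on the levels at all. We use Kusuoka's matrix description of energy measures and Kakutani's method of Hellinger integrals~\cite{Ka48}. Iterating the corner matrices is an idea from \cite{Hi05,HN06,HY}; see also \cite[Section~3]{Ok}. The new point for finite $T$ is to produce, in a single generation, more well-separated gradient directions than there are levels. For infinite $T$, we count such directions by means of a discrete harmonic conjugate.

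Section~2 sets up the model and states the theorems. Section~3 collects the lemmas, Section~4 contains the proofs of the theorems, and Section~5 describes what remains open.

\section{Framework and statement of theorems}
Fix $d\ge2$ and let $S_0=\{0,\dots,d\}$. Let $\{e_i\}$ be the standard basis of $\R^{S_0}$ and $\bfone=\sum_ie_i$. Let $\tilde K\subset\R^d$ be a regular simplex with vertex set $V_0=\{p_i\}_{i\in S_0}$; functions on $V_0$ are identified with elements of $\R^{S_0}$. Put
\[
\Gamma_m=\Bigl\{b\in\Z_+^{S_0}\Bigm|\sum_ib_i=m\Bigr\},\qquad m\in\Z_+=\{0,1,2,\dots\}.
\]
For $\nu\ge2$, the elements of $S^{(\nu)}:=\Gamma_{\nu-1}$ are the \emph{letters of level $\nu$}, and $i^\nu:=(\nu-1)e_i$ are the \emph{corner letters}. For $a\in S^{(\nu)}$, let $\psi_a(z)=\nu^{-1}(z+\sum_ia_ip_i)$. The point $\psi_a(p_i)$ has barycentric coordinates $(a+e_i)/\nu$. We therefore regard $\Gamma_\nu$ as a graph, with edges $\{a+e_i,a+e_j\}$ for $a\in\Gamma_{\nu-1}$ and $i\ne j$, and with corners $\nu e_i$.

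Let $Q(x,x')=\sum_{i<j}(x_i-x_j)(x'_i-x'_j)$ and $Q(x)=Q(x,x)$. For a function $y$ on $\Gamma_\nu$, put
\[
y^a=(y(a+e_i))_{i\in S_0},\qquad Q_\nu(y)=\sum_{a\in\Gamma_{\nu-1}}Q(y^a).
\]
The \emph{extension} of $x\in\R^{S_0}$ is the unique minimizer $y$ of $Q_\nu$ subject to $y(\nu e_i)=x_i$ for all $i$. By permutation symmetry, $Q_\nu(y)=r^{(\nu)}Q(x)$ for a constant $r^{(\nu)}>0$. For $a\in S^{(\nu)}$, we set $A_ax=y^a$ and $r_a=r^{(\nu)}$.

Let $T\subset\{2,3,\dots\}$ be non-empty, and possibly infinite. Let $S=\bigcup_{\nu\in T}S^{(\nu)}$, and let $L=\{L_w\}$ assign a level $L_w\in T$ to each finite word $w$ over $S$. A word $v=v_1v_2\cdots$ lies \emph{below $w$} if $v_k\in S^{(L_{wv_1\cdots v_{k-1}})}$ for every $k$. Let $W^w_m$ be the finite set of such words of length $m$, and $\Sigma^w$ the compact space of infinite ones. The cylinder of $v\in W_m^w$ in $\Sigma^w$ is denoted by $[v]$. We omit $w$ when it is the empty word. We call $W_n$ the $n$th \emph{generation}, and put $W_*=\bigcup_nW_n$. For $w=w_1\cdots w_n$, we write $|w|=n$ and
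\[
\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n},\qquad A_w=A_{w_n}\cdots A_{w_1},\qquad r_w=r_{w_1}\cdots r_{w_n}.
\]
Define $\Pi\colon\Sigma\to\tilde K$ by $\{\Pi(\omega)\}=\bigcap_n\psi_{\omega_1\cdots\omega_n}(\tilde K)$. The \emph{inhomogeneous Sierpinski gasket} is $G(L)=\Pi(\Sigma)$, and its cells are $K_w=\Pi([w])$.

Let $\cA$ be the set of families $q=\{q_{n,a}\}_{n\in\Z_+,\,a\in S}$ of positive numbers with $\sum_{a\in S^{(\nu)}}q_{n,a}=1$ for all $n$ and all $\nu\in T$. We call $q$ \emph{stationary} if it does not depend on $n$. For $v\in W^w_m$, let
\[
q(v|w)=\prod_{k=1}^mq_{|w|+k-1,\,v_k},
\]
and let $\lambda_w$ be the probability measure on $\Sigma^w$ with $\lambda_w([v])=q(v|w)$. We write $q_v=q(v|\emptyset)$. The reference measure is $\mu_q=\Pi_*\lambda_\emptyset$.

Let $V_n=\bigcup_{w\in W_n}\psi_w(V_0)$, $V_*=\bigcup_nV_n$, and
\[
\cE^{(n)}(f,g)=\sum_{w\in W_n}r_w^{-1}Q(f\circ\psi_w|_{V_0},\,g\circ\psi_w|_{V_0}).
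\]
The sequence $\cE^{(n)}(f,f)$ is non-decreasing. Let $\cF$ be the set of $f\in C(G(L))$ for which it is bounded, and let $\cE=\lim_n\cE^{(n)}$ on $\cF$. This is a strongly local regular Dirichlet form on $L^2(G(L),\mu_q)$; see Section~3 for infinite $T$. We call $f\in\cF$ \emph{$n$-harmonic} if $\cE(f,f)=\cE^{(n)}(f,f)$, and \emph{harmonic} if this holds with $n=0$. The energy measure $\mu_{\la f\ra}$ is determined by
\[
\int g\,d\mu_{\la f\ra}=2\cE(f,fg)-\cE(f^2,g),\qquad g\in\cF.
\]
The property under study is
\begin{equation}\label{S}
\mu_{\la f\ra}\perp\mu_q\quad\text{for every }f\in\cF.\tag{S}
\end{equation}
The setting of \cite{HY} is that of $d=2$, finite $T$, and stationary $q$.

\begin{theorem}\label{th:finite}
Let $T$ be finite. Then \eqref{S} holds for every $L$ and every $q\in\cA$. Moreover, there exist $C,c>0$, depending only on $d$ and $\max T$, such that every harmonic function $h$ satisfies
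\[
\sum_{w\in W_n}\sqrt{q_w\,\mu_{\la h\ra}(K_w)}\le Ce^{-cn}\sqrt{\cE(h,h)},\qquad n\in\Z_+.
\]
\end{theorem}

No infinite $T$ has this property.

\begin{theorem}\label{th:counter}
Let $T$ be infinite, let $x\in\R^{S_0}$ be non-constant, and let $k_n\in\N$ satisfy $\sum_nk_n^{-2/(d-1)}<\infty$. Then there exist $L$ and a stationary $q\in\cA$ with the following properties.
\begin{enumerate}
\item For $w\in W_n$, $L_w$ is one of the $k_n$ smallest elements of $T$, and $L_w>k_n/4$.
\item The harmonic function $h$ with boundary values $x$ satisfies $\mu_{\la h\ra}\ll\mu_q$.
\end{enumerate}
\end{theorem}

In the plane, this condition on $k_n$ is almost necessary.

\begin{theorem}\label{th:plane}
There is an absolute constant $\kappa>0$ for which the following holds. Let $d=2$, and let $\{k_n\}\subset\N$ be a non-decreasing sequence with $\#\{L_w\mid w\in W_n\}\le k_n$ for all $n$. Then \eqref{S} holds for every $q\in\cA$ in each of these cases:
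\begin{enumerate}
\item $\sum_nk_n^{-2}(\log3k_n)^{-\kappa}=\infty$;
\item $\sum_nk_n^{-2}=\infty$ and, for some $\eps>0$, $L_w\ge|w|^\eps$ for all but finitely many $w\in W_*$.
\end{enumerate}
\end{theorem}

\begin{example}
Let $d=2$. If generation $n$ uses $O(n^\beta)$ levels with $\beta<1/2$, then \eqref{S} holds, however large these levels are. For each $\beta>1/2$, it fails for some $q$ and some $L$ with $L_w=O(|w|^\beta)$.

If $\{k_n\}$ is non-decreasing and $\sum_nk_n^{-2}<\infty$, then $k_n/\sqrt n\to\infty$. The gaskets of Theorem~\ref{th:counter} then satisfy $L_w\ge|w|^{1/2}$ for all long $w$. Thus, among gaskets whose levels grow at least like a power of the generation, $\sum_nk_n^{-2}=\infty$ is the exact condition on $\{k_n\}$ that guarantees \eqref{S}.
\end{example}

The last theorem treats the standard examples \cite{BH97,Ha97}. For bounded levels, cases of it appear in \cite[Section~5]{KM20} and \cite[Section~2]{HY}.

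\begin{theorem}\label{th:examples}
Let $d\ge2$ and $T$ be arbitrary.
\begin{enumerate}
\item If $L_w$ depends only on $|w|$, then \eqref{S} holds for every $q\in\cA$.
\item If $q_{n,a}$ is invariant under permutations of the coordinates of $a$, as it is for uniform weights, then \eqref{S} holds for every $L$.
\item If $\{L_w\}$ are i.i.d.\ with any law on $T$, then, almost surely, \eqref{S} holds for all $q\in\cA$ simultaneously.
\end{enumerate}
\end{theorem}

\section{Preliminary lemmas}
Unless stated otherwise, $C$, $c$ and implied constants are positive and depend only on $d$. Let
\[
R(\nu)=\sum_{m=0}^{\nu-1}\binom{m+d-1}{d-1}^{-1}.
\]
For the asymptotics of $r^{(\nu)}$ see \cite{HK02}, and for the urn argument below see \cite{LP10}.

\begin{lemma}\label{lem:r}
Let $\nu\ge2$. Then $(4dR(\nu))^{-1}\le r^{(\nu)}\le R(\nu)^{-1}$. In particular, $r^{(\nu)}\le d/(d+1)$; $r^{(\nu)}\asymp1/\log\nu$ if $d=2$; and $r^{(\nu)}\ge1/(8d)$ if $d\ge3$. Moreover, every function $y$ on $\Gamma_\nu$ satisfies
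\begin{equation}\label{eq:osc}
|y(b)-y(\nu e_0)|^2\le4d^2Q_\nu(y)/r^{(\nu)},\qquad b\in\Gamma_\nu.
\end{equation}
\end{lemma}
\begin{proof}
The layer $\Lambda_m=\{b\in\Gamma_\nu\mid b_0=\nu-m\}$ has $\binom{m+d-1}{d-1}$ points, and $d\,\#\Lambda_m$ edges join it to $\Lambda_{m+1}$. The function equal to $R(\nu)^{-1}\sum_{l=m}^{\nu-1}(\#\Lambda_l)^{-1}$ on $\Lambda_m$ has corner values $e_0$ and energy $d/R(\nu)$. Since $Q(e_0)=d$, the upper bound follows.

Consider the chain that starts at $\nu e_0$ and moves from $b\in\Lambda_m$ to $b-e_0+e_j$, $j\ne0$, with probability $(b_j+1)/(m+d)$. By induction, it is uniformly distributed on $\Lambda_m$ at time $m$. Hence the squared difference of the means of $y$ over $\Lambda_m$ and $\Lambda_{m+1}$ is at most $(\#\Lambda_m)^{-1}$ times the energy on the edges between these layers. By the Cauchy--Schwarz inequality, the mean of $y$ over any layer, and so over $\Gamma_\nu$, is within $(R(\nu)Q_\nu(y))^{1/2}$ of $y(\nu e_0)$. The same is true for the other corners. Therefore, for all $\nu\ge1$,
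\begin{equation}\label{eq:corners}
|y(\nu e_i)-y(\nu e_j)|^2\le4R(\nu)Q_\nu(y).
\end{equation}
Taking the extension of $e_0$ gives the lower bound.

For $1\le m\le\nu$ and $b'\in\Gamma_{\nu-m}$, the set $b'+\Gamma_m$ is a copy of $\Gamma_m$ in $\Gamma_\nu$. By \eqref{eq:corners} and $R(m)\le R(\nu)\le1/r^{(\nu)}$,
\[
|y(b'+me_i)-y(b'+me_0)|^2\le4Q_\nu(y)/r^{(\nu)}.
\]
At most $d$ such moves lead from $b$ to $\nu e_0$, which proves \eqref{eq:osc}.
\end{proof}

Summing \eqref{eq:osc} over successive generations shows that a function $f$ on $V_*$ with $\sup_n\cE^{(n)}(f,f)\le1$ has oscillation at most $C(d/(d+1))^{|w|/2}$ on $V_*\cap K_w$. Hence $f$ extends continuously to $G(L)$, and the usual construction of the Dirichlet form \cite[Chapter~2]{Ki} applies to infinite $T$ as well.

Let $E=\R^{S_0}/\R\bfone$, with inner product $\la\cdot,\cdot\ra=Q$ and norm $\|\cdot\|$. The unit vectors $u_i=e_i/\sqrt d$ satisfy
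\[
\la u_i,u_j\ra=-\frac1d\quad(i\ne j),\qquad\sum_i\la x,u_i\ra^2=\frac{d+1}d\|x\|^2.
\]
The operators $B_w=r_w^{-1/2}A_w$ act on $E$, and $\sum_{a\in S^{(\nu)}}\|B_ax\|^2=\|x\|^2$. When $B_vx\ne0$, we write $x_v=B_vx/\|B_vx\|$ for a word $v$. Terms with $B_vx=0$ are omitted from sums involving $x_v$.

\begin{lemma}\label{lem:corner}
Let $\theta_+=1-1/(2d)$. For each $\nu\ge2$ there is $\theta^{(\nu)}\in(0,\theta_+]$ such that, for every $i$, $A_{i^\nu}$ acts as multiplication by $r^{(\nu)}$ on $\R u_i$ and by $r^{(\nu)}\theta^{(\nu)}$ on its orthogonal complement in $E$.
\end{lemma}
\begin{proof}
Write $r=r^{(\nu)}$, and let $y_l$ be the extension of $e_l$. By symmetry, $y_i$ takes a single value $1-t$ at the $d$ neighbors of $\nu e_i$. Summation by parts gives $Q_\nu(y_i)=dt$, so $t=r$. Thus $A_{i^\nu}u_i=ru_i$.

Let $i,j,k$ be distinct, and put $y=y_j-y_k$ and $b^l=(\nu-l)e_i+le_j$. The function $y$ is odd under the reflection that exchanges $j$ and $k$. Hence $A_{i^\nu}(e_j-e_k)=s(e_j-e_k)$, where $s=y(b^1)$ does not depend on $i,j,k$. These vectors span the complement of $u_i$.

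An edge from $\{b_j>b_k\}$ to $\{b_j<b_k\}$ joins a point to its mirror image. Replacing $y(b)$ by $\operatorname{sgn}(b_j-b_k)|y(b)|$ therefore does not increase the energy. By uniqueness, $y\ge0$ on $\{b_j\ge b_k\}$. If $y(b^l)=0$ for some $1\le l<\nu$, then $y\ge0$ at all neighbors of $b^l$, and the mean value property gives $y(b^{l+1})=0$. Since $y(b^\nu)=1$, we conclude that $s>0$.

Finally, $r=y_j(b^1)+(d-1)y_k(b^1)$ and $s=y_j(b^1)-y_k(b^1)$. Hence $y_j(b^1)\ge r/d$ and $r-s=d\,y_k(b^1)$. The point $b^1$ has $2d$ neighbors, and at its mirror image, which is one of them, $y_k$ equals $y_j(b^1)$. So $y_k(b^1)\ge r/(2d^2)$, and $r-s\ge r/(2d)$.
\end{proof}

For a word $w$ and a unit vector $x\in E$, let $P_{w,x}$ be the probability measure on $\Sigma^w$ with $P_{w,x}([v])=\|B_vx\|^2$. Define
\begin{align*}
H_m(w,x)&=\sum_{v\in W^w_m}\|B_vx\|\sqrt{q(v|w)},\\
D_m(w,x)&=1-H_m(w,x)=\frac12\sum_{v\in W^w_m}\Bigl(\|B_vx\|-\sqrt{q(v|w)}\Bigr)^2.
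\end{align*}

\begin{lemma}\label{lem:H}
For $l,m\in\Z_+$,
\begin{align}
H_{l+m}(w,x)&=\sum_{v\in W^w_l}\|B_vx\|\sqrt{q(v|w)}\,H_m(wv,x_v),\label{eq:H}\\
D_{l+m}(w,x)&\ge\frac12\sum_{v\in W^w_l}\|B_vx\|^2D_m(wv,x_v).\label{eq:D}
\end{align}
In particular, $H_m(w,x)$ decreases to a limit $H_\infty(w,x)$. If this limit is $0$, then $P_{w,x}\perp\lambda_w$. For every Borel set $N\subset\Sigma^w$,
\begin{equation}\label{eq:N}
H_\infty(w,x)\le\sqrt{P_{w,x}(N)\lambda_w(N)}+\sqrt{P_{w,x}(N^c)\lambda_w(N^c)}.
\end{equation}
\end{lemma}
\begin{proof}
Identity \eqref{eq:H} follows from the definitions. For $v\in W^w_l$, consider the unit vectors $\xi=(\|B_{v'}x_v\|)_{v'}$ and $\eta=(\sqrt{q(v'|wv)})_{v'}$, indexed by $W^{wv}_m$. Their scalar product is $H=H_m(wv,x_v)\in[0,1]$. The words $vv'$ contribute
\[
\bigl|\|B_vx\|\xi-\sqrt{q(v|w)}\,\eta\bigr|^2\ge\|B_vx\|^2(1-H^2)\ge\|B_vx\|^2(1-H)
\]
to $2D_{l+m}(w,x)$. This proves \eqref{eq:D}.

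The union $U$ of those $[v]$, $v\in W_m^w$, with $P_{w,x}([v])\ge\lambda_w([v])$ satisfies $\lambda_w(U)+P_{w,x}(U^c)\le H_m(w,x)$. This gives the singularity. For finite unions of cylinders, \eqref{eq:N} is the Cauchy--Schwarz inequality. The general case follows by approximation with respect to $P_{w,x}+\lambda_w$.
\end{proof}

The next reduction follows \cite{Hi05,HY}.

\begin{lemma}\label{lem:reduce}
If $h$ is harmonic and its boundary values $x$ satisfy $\|x\|=1$, then $\mu_{\la h\ra}=2\Pi_*P_{\emptyset,x}$ and $\mu_{\la h\ra}(K_w)=2\|B_wx\|^2$. If $H_\infty(w,x)=0$ for all $w\in W_*$ and all unit $x$, then \eqref{S} holds.
\end{lemma}
\begin{proof}
For $f\in\cF$, let $\lambda_{\la f\ra}$ be the measure on $\Sigma$ with
\[
\lambda_{\la f\ra}([w])=2\lim_{m\to\infty}\sum_{v\in W_m^w}r_{wv}^{-1}Q(f\circ\psi_{wv}|_{V_0}).
\]
With coordinatewise products, $2Q(x,xx')-Q(x^2,x')=\sum_{i<j}(x'_i+x'_j)(x_i-x_j)^2$. Apply this to each term of $2\cE^{(n)}(f,fg)-\cE^{(n)}(f^2,g)$ and let $n\to\infty$. By the uniform continuity of $g$, we obtain $\mu_{\la f\ra}=\Pi_*\lambda_{\la f\ra}$. If $f$ is $n$-harmonic and $w\in W_n$, then the restriction of $\lambda_{\la f\ra}$ to $[w]\cong\Sigma^w$ is a multiple of some $P_{w,x}$.

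Distinct cells of one generation meet only in $V_*$. Hence $\Pi$ is injective outside $N=\Pi^{-1}(V_*)$. The set $N$ is countable, and its elements end in corner letters. Since $\|B_{i^\nu}\|^2=r^{(\nu)}\le d/(d+1)$, we have $\lambda_{\la f\ra}(N)=0$ for $n$-harmonic $f$. The first assertion follows.

Under the hypothesis of the second assertion, Lemma~\ref{lem:H} shows that, for $n$-harmonic $f$, $\lambda_{\la f\ra}$ is carried by a $\sigma$-compact $\lambda_\emptyset$-null set $U\subset\Sigma\setminus N$. As $\Pi^{-1}(\Pi(U))=U$, we get $\mu_{\la f\ra}\perp\mu_q$. For general $f$, let $f_n$ be $n$-harmonic and equal to $f$ on $V_n$. Then
\[
\cE(f-f_n,f-f_n)=\cE(f,f)-\cE^{(n)}(f,f)\to0.
\]
Take a $\mu_q$-null Borel set carrying every $\mu_{\la f_n\ra}$. It also carries $\mu_{\la f\ra}$, because $\mu_{\la f\ra}^{1/2}\le\mu_{\la f_n\ra}^{1/2}+\mu_{\la f-f_n\ra}^{1/2}$ on every Borel set \cite[Section~3.2]{FOT}.
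\end{proof}

For unit vectors $x,x'$, put
\[
\delta_\nu(x,x')^2=\sum_{a\in S^{(\nu)}}(\|B_ax\|-\|B_ax'\|)^2.
\]
If $|w|=|w'|$ and $L_w=L_{w'}=\nu$, then $w$ and $w'$ use the same weights. Hence
\begin{equation}\label{eq:tri}
\delta_\nu(x,x')\le\sqrt{2D_1(w,x)}+\sqrt{2D_1(w',x')}.
\end{equation}
For $Z\subset S^{(\nu)}$, the form $M_Z(x)=\sum_{a\in Z}\|B_ax\|^2$ satisfies
\begin{equation}\label{eq:M}
|M_Z(x)-M_Z(x')|\le2\delta_\nu(x,x').
\end{equation}
Taking $Z=\{i^\nu\}$ and using Lemma~\ref{lem:corner}, we find
\begin{equation}\label{eq:id0}
r^{(\nu)}(1-\theta_+^2)\bigl|\la x,u_i\ra^2-\la x',u_i\ra^2\bigr|\le2\delta_\nu(x,x').
\end{equation}

The remaining three lemmas deal with large levels; Theorems~\ref{th:finite} and \ref{th:counter} do not use them. For $d=2$, let $\zeta=e^{\pi\sqrt{-1}/3}$, $z_a=a_1+a_2\zeta$, and
\[
Z_\nu=\{a\in S^{(\nu)}\mid\nu^{3/5}\le|z_a|\le2\nu^{16/25}\}.
\]
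A function $F$ on the lattice $\Z+\Z\zeta$ is harmonic at $z$ if
\[
\cL F(z):=\sum_{k=0}^5\bigl(F(z+\zeta^k)-F(z)\bigr)=0.
\]
We use the standard difference estimate \cite[Theorem~6.3.8]{LL}: if $F$ is harmonic at all lattice points within distance $\rho\ge1$ of a lattice point $z$, then
\begin{equation}\label{eq:grad}
|F(z+\zeta^k)-F(z)|\le C\rho^{-1}\max_{|z'-z|\le\rho+1}|F(z')|.
\end{equation}

\begin{lemma}\label{lem:asym}
Let $d=2$. There exist a linear isometry $\alpha\colon E\to\C$ and an even Lipschitz map $\sigma$ from the unit circle of $E$ to $\C$, both independent of $\nu$, such that, for large $\nu$, all $a\in Z_\nu$ and all unit $x,\xi$,
\begin{equation}\label{eq:asym}
\frac{\la B_ax,\xi\ra}{\sqrt{r^{(\nu)}}}=\frac3\pi\la x,u_0\ra\Im\frac{\alpha(\xi)}{z_a+\sigma(\xi)}+O\Bigl(\frac{\nu^{-27/25}}{|z_a|}\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:norm}
\|B_ax\|=\frac{\sqrt{r^{(\nu)}}}{|z_a|}\Bigl(\frac3\pi|\la x,u_0\ra|+O(\nu^{-3/5})\Bigr).
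\end{equation}
\end{lemma}
\begin{proof}
Write $r=r^{(\nu)}$, let $y$ be the extension of $x$, and read indices modulo~$3$. Define $(Jx)_i=x_{i+2}-x_{i+1}$. Then $Jx$ has sum zero, $Q(Jx)=3Q(x)$, and
\[
(Jx)_{i+1}-(Jx)_{i+2}=Q(x,e_i).
\]

\emph{Step 1: the conjugate function.} We construct a discrete conjugate of $y$, in the spirit of \cite{Du68}. The map $b\mapsto b_1+b_2\zeta$ identifies $\Gamma_{\nu+1}$ with the lattice triangle with vertices $0$, $\nu+1$, $(\nu+1)\zeta$. This triangle is tiled by the upward triangles $\{b+e_i\}_i$, $b\in\Gamma_\nu$, and the downward triangles $\{a+\bfone-e_i\}_i$, $a\in S^{(\nu)}$. To the edge from $b+e_{i+1}$ to $b+e_{i+2}$, assign the increment $Q(y^{b-e_i},e_i)/r$ if $b_i\ge1$, and $0$ if $b_i=0$.

The increments sum to zero around each downward triangle, since $Q(y^a,\bfone)=0$. They do so around each upward triangle for which $b$ is not a corner, since $y$ has the mean value property at $b$. All these triangles together form a convex hexagon. Hence the increments are those of a function $g$ on $\Gamma_{\nu+1}$ minus its corners. By construction,
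\begin{equation}\label{eq:conj}
\bigl(g(a+\bfone-e_i)\bigr)_i=r^{-1}JA_ax\quad\text{in }E,
\end{equation}
and $g$ equals a constant $\gamma_i$ on the side where the $i$th coordinate vanishes. The edge that cuts off the $i$th corner gives
\[
\gamma_{i+1}-\gamma_{i+2}=Q(A_{i^\nu}x,e_i)/r=Q(x,e_i),
\]
by Lemma~\ref{lem:corner}. In particular, $\gamma_1-\gamma_2=\sqrt2\la x,u_0\ra$, and we may normalize $g$ so that $|\gamma_i|\le C$.

An interior point has the form $b+\bfone$ with $b\in\Gamma_{\nu-2}$. Its six edges belong to the downward triangles with $a=b+e_i$. By \eqref{eq:conj},
\[
-\cL g(b+\bfone)=\frac3r\sum_i\bigl(y(b+e_i+e_{i+2})-y(b+e_i+e_{i+1})\bigr)=0.
\]
Thus $g$ is harmonic in the interior, and $|g|\le C$.

\emph{Step 2: comparison with the argument.} Let $\varphi(z)=\frac3\pi\arg z$. Let $\Phi$ be harmonic in the interior of the triangle and equal to $\varphi$ on its sides, so that $0\le\Phi\le1$. Since $\prod_k(z+\zeta^k)=z^6-1$, we have $\cL\varphi=\frac3\pi\arg(1-z^{-6})=O(|z|^{-6})$ for large $|z|$. The function
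\[
\Psi(z)=|z|^{-14/5}\cos\bigl(\tfrac{29}{10}(\arg z-\tfrac\pi6)\bigr)
\]
is comparable to $|z|^{-14/5}$ in the sector $0\le\arg z\le\pi/3$, and its Laplacian is a negative multiple of $|z|^{-2}\Psi$. By Taylor's formula, $\cL\Psi\le-c|z|^{-24/5}$ in this sector for $|z|\ge\rho_0$, where $\rho_0$ is an absolute constant. For large $C$, the functions $C\Psi\pm(\Phi-\varphi)$ are thus superharmonic at interior points with $|z|\ge\rho_0$, and non-negative at all other non-corner points. The maximum principle gives
\begin{equation}\label{eq:Phi}
|\Phi(z)-\varphi(z)|\le C|z|^{-14/5}.
\end{equation}

\emph{Step 3: reflection.} The function $F=g-\gamma_2-(\gamma_1-\gamma_2)\Phi$ is bounded by $C$, is harmonic in the interior, and vanishes on the two sides through $0$. Set $F(0)=0$, and extend $F$ by odd reflection in the lines $\R$, $\R\zeta$, $\R\zeta^2$. The extension vanishes on these lines and is harmonic for $|z|\le3\nu/4$. Applying \eqref{eq:grad} three times shows that its third differences are $O(\nu^{-3})$ for $|z|\le\nu/2$.

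Write $\nabla_\eta F(z)=F(z+\eta)-F(z)$. The five quantities
\[
\nabla_1F(0),\quad\nabla_\zeta F(0),\quad\nabla_1^2F(0),\quad\nabla_\zeta^2F(0),\quad\nabla_1\nabla_\zeta F(-1)
\]
involve only points on the three lines, so they vanish. Summing twice along lattice paths, we obtain
\begin{equation}\label{eq:F}
|\nabla_1F(z)|+|\nabla_\zeta F(z)|\le C(1+|z|)^2\nu^{-3},\qquad|z|\le\nu/4.
\end{equation}

\emph{Step 4: expansion.} The point $a+\bfone-e_i$ corresponds to $z_a+\chi_i$, where $(\chi_0,\chi_1,\chi_2)=(1+\zeta,\zeta,1)$. By \eqref{eq:conj}, \eqref{eq:Phi} and \eqref{eq:F},
\begin{align*}
\frac{\la B_ax,\xi\ra}{\sqrt r}&=\sum_i(J\xi)_i\,g(z_a+\chi_i)\\
&=\sqrt2\la x,u_0\ra\sum_i(J\xi)_i\,\varphi(z_a+\chi_i)+O\bigl(|z_a|^{-14/5}+|z_a|^2\nu^{-3}\bigr).
\end{align*}
For $a\in Z_\nu$, the error is $O(\nu^{-27/25}/|z_a|)$. Put
\[
\alpha(\xi)=\sqrt2\sum_i(J\xi)_i\chi_i,\qquad\sigma(\xi)=\frac{\sum_i(J\xi)_i\chi_i^2}{2\sum_i(J\xi)_i\chi_i}.
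\]
Since the $\chi_i$ form an equilateral triangle of side $1$, $\alpha$ is an isometry. Hence $\sigma$ is smooth and even on the unit circle. Expanding the logarithm to second order gives
\[
\sqrt2\sum_i(J\xi)_i\log(1+\chi_i/z)=\frac{\alpha(\xi)}{z+\sigma(\xi)}+O(|z|^{-3}).
\]
Taking imaginary parts proves \eqref{eq:asym}. Taking the supremum over $\xi$ then proves \eqref{eq:norm}.
\end{proof}

For $d=2$ and a unit vector $t$, let $t^\perp$ denote a unit vector orthogonal to $t$.

\begin{lemma}\label{lem:id}
For all $d,\nu\ge2$, all $i$, and all unit $x,t$,
\[
\bigl|\la x,u_i\ra^2-\la t,u_i\ra^2\bigr|\le C\delta_\nu(x,t).
\]
If $d=2$, then also $|\la x,t^\perp\ra|\le C\delta_\nu(x,t)$.
\end{lemma}
\begin{proof}
If $d\ge3$, or if $\nu$ is bounded, the first claim follows from \eqref{eq:id0} and Lemma~\ref{lem:r}. Let $d=2$ and let $\nu$ be large. By symmetry, we may take $i=0$. The form $M=M_{Z_\nu}$ is invariant under the reflection of $E$ that fixes $u_0$. Hence, for unit $x$,
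\[
M(x)=M(u_0^\perp)+\bigl(M(u_0)-M(u_0^\perp)\bigr)\la x,u_0\ra^2.
\]
Since $\sum_{a\in Z_\nu}|z_a|^{-2}\asymp\log\nu\asymp1/r^{(\nu)}$, \eqref{eq:norm} gives $M(u_0)\ge c$ and $M(u_0^\perp)=O(\nu^{-6/5})$. Now apply \eqref{eq:M}.

If $\phi$ is the suitably oriented angle from $u_0$ to $x$, then
\begin{equation}\label{eq:cos}
\la x,u_i\ra^2=\tfrac12+\tfrac12\cos(2\phi+2\pi i/3).
\end{equation}
It follows that $\sum_i(\la x,u_i\ra^2-\la t,u_i\ra^2)^2=\frac32\la x,t^\perp\ra^2$, which gives the second claim.
\end{proof}

The next lemma says that one subdivision of level $\nu$ creates more than $\nu$ separated directions.

\begin{lemma}\label{lem:spread}
Let $d=2$. There exist $\nu_1\ge3$ and $c>0$ with the following property. Let $\nu\ge\nu_1$ and $1\le k\le\nu^{21/20}$, let $X$ be a set of at most $k$ unit vectors, and let $x$ be a unit vector. Then the set
\[
Z=\{a\in S^{(\nu)}\mid B_ax\ne0\text{ and }|\la x_a,t^\perp\ra|\ge c/k\text{ for all }t\in X\}
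\]
satisfies $M_Z(x)\ge c$.
\end{lemma}
\begin{proof}
By symmetry, we may assume that $\la x,u_0\ra^2\ge1/2$. Fix $\rho\in[\nu^{3/5},\nu^{16/25}]$, and let $Y=\{a\in S^{(\nu)}\mid\rho\le|z_a|<2\rho\}$. Then $\#Y\asymp\rho^2$. By \eqref{eq:norm}, $\|B_ax\|^2\asymp r^{(\nu)}\rho^{-2}$ on $Y$. Put
\[
\ell_\xi(z)=\Im\bigl(\overline{\alpha(\xi)}\,(z+\sigma(\xi))\bigr).
\]
If $a\in Y$ and $|\la x_a,\xi\ra|<\eps$, then \eqref{eq:asym} gives
\begin{equation}\label{eq:strip}
|\ell_\xi(z_a)|\le\eta:=C(\eps+\nu^{-27/25})\rho.
\end{equation}

We count the pairs $(z,z+m)$ of lattice points of modulus less than $2\rho$ that both satisfy $|\ell_\xi|\le\eta$ for some common unit $\xi$. There are $O(\rho^2)$ pairs with $m=0$. Fix $m$ with $0<|m|<4\rho$, and let $\xi_m=\alpha^{-1}(m/|m|)$. We have $|\Im(\overline{\alpha(\xi)}m)|\le2\eta$. Since $\ell_{-\xi}=-\ell_\xi$, we may choose the sign of $\xi$ so that $\|\xi-\xi_m\|\le C\eta/|m|$. The map $\xi\mapsto\ell_\xi(z)$ is $C\rho$-Lipschitz, so
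\[
|\ell_{\xi_m}(z)|\le C\rho\eta/|m|.
\]
Thus $z$ lies in a strip that is parallel to $m$ and depends only on $m$.

Let $m'$ be the primitive lattice vector in the direction of $m$. The lattice lines parallel to $m$ are $\sqrt3/(2|m'|)$ apart, and each contains at most $C\rho/|m'|$ points of modulus less than $2\rho$. The number of possible $z$ is therefore at most
\[
C\Bigl(1+\frac{\rho\eta|m'|}{|m|}\Bigr)\frac\rho{|m'|}=C\Bigl(\frac\rho{|m'|}+\frac{\rho^2\eta}{|m|}\Bigr).
\]
Now $\sum_m|m|^{-1}\le C\rho$, and $\sum_m|m'|^{-1}\le\sum_{m'}4\rho|m'|^{-2}\le C\rho\log\rho$. So there are at most $C(\rho^2\log\rho+\rho^3\eta)$ pairs in all.

Let $N$ be the number of $a\in Y$ with $|\la x_a,t^\perp\ra|<\eps$ for some $t\in X$. Sort these letters into at most $k$ classes according to $t$. By \eqref{eq:strip} and the Cauchy--Schwarz inequality, they produce at least $N^2/k$ pairs of the above kind. Hence
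\[
N^2\le C\rho^4\bigl(k\rho^{-2}\log\rho+k\nu^{-27/25}+k\eps\bigr).
\]
The first two terms in the parentheses tend to $0$ uniformly as $\nu\to\infty$. Taking $\eps=c/k$ with $c$ small, and $\nu$ large, we obtain $N\le\#Y/2$. Thus $M_{Z\cap Y}(x)\ge c'r^{(\nu)}\ge c''/\log\nu$. The radii $\rho=2^l\nu^{3/5}\le\nu^{16/25}$ give at least $\frac1{25}\log_2\nu$ disjoint sets $Y$. Summing over them, and decreasing $c$ if necessary, completes the proof.
\end{proof}

\section{Proof of the main results}
We first introduce a family of test words. For $x\in E\setminus\{0\}$, define $\tau_i(x)\in[0,\infty]$ by
\[
\la x,u_i\ra^2=\frac{\|x\|^2}{1+\tau_i(x)^2}.
\]
Lemma~\ref{lem:corner} gives
\begin{equation}\label{eq:tau}
\tau_i(B_{i^\nu}x)=\theta^{(\nu)}\tau_i(x),\qquad\|B_{i^\nu}x\|^2\ge\frac{r^{(\nu)}\|x\|^2}{1+\tau_i(x)^2}.
\end{equation}
For $j\ne i$, we have $\tau_j(u_i)=\sqrt{d^2-1}\in(1,d)$. We can therefore fix $l_0=l_0(d)$ such that $d\theta_+^{l_0}\le1/2$ and such that $\tau_i(x)\le d\theta_+^{l_0}$ implies $1\le\tau_j(x)\le d$ for all $j\ne i$.

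Given a word $w$ and a unit vector $x$, choose $i$ with $\la x,u_i\ra^2\ge1/d$, so that $\tau_i(x)\le d$. Choose any $j\ne i$. For $l\ge0$ and $m\ge l_0+l$, let $v(m,l)\in W^w_m$ be the word whose first $m-l$ letters are corner letters at $i$ and whose last $l$ letters are corner letters at $j$. By \eqref{eq:tau}, it has the following properties.
\begin{itemize}
\item[(a)] $\Theta\le\tau_j(x_{v(m,l)})\le d\Theta$, where $\Theta$ is the product of $\theta^{(\nu)}$ over the levels $\nu$ of its last $l$ letters.
\item[(b)] As its letters are applied successively to $x$, a letter of level $\nu$ multiplies the squared norm by at least $r^{(\nu)}/(1+d^2)$.
\end{itemize}

\begin{lemma}\label{lem:key}
For each $\nu_0\ge2$, there exist $m_0\in\N$ and $c_0\in(0,1)$, depending only on $d$ and $\nu_0$, such that one of the following holds for any $L$, $q$, $w$ and unit $x$.
\begin{enumerate}
\item $D_{m_0}(w,x)\ge c_0$.
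\item Some $v$ below $w$ with $|v|<m_0$ satisfies $L_{wv}>\nu_0$ and $\|B_vx\|^2\ge c_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_->0$ and $r_->0$ be the minima of $\theta^{(\nu)}$ and $r^{(\nu)}$ over $2\le\nu\le\nu_0$. Choose positive integers $l_1<\dots<l_{\nu_0}$ such that the intervals $I_s=[\theta_-^{l_s},d\theta_+^{l_s}]$ are pairwise disjoint. Put
\[
m=l_0+l_{\nu_0},\qquad m_0=m+1,\qquad p=\bigl(r_-/(1+d^2)\bigr)^m,
\]
and consider the words $v(m,l_s)$, $1\le s\le\nu_0$.

Suppose that one of them has a prefix $v$, possibly empty or the whole word, with $L_{wv}>\nu_0$. By (b), the shortest such prefix satisfies $\|B_vx\|^2\ge p$. This gives (2).

Otherwise, (a) gives $\tau_j(x_{v(m,l_s)})\in I_s$. Hence the $\nu_0$ numbers $\la x_{v(m,l_s)},u_j\ra^2$ differ pairwise by at least a constant $\delta=\delta(d,\nu_0)>0$. Only $\nu_0-1$ levels are available, so two of these words, say $v$ and $v'$, satisfy $L_{wv}=L_{wv'}$. They also have the same length. By \eqref{eq:tri} and \eqref{eq:id0},
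\[
\max\{D_1(wv,x_v),\,D_1(wv',x_{v'})\}\ge\delta':=\bigl(r_-(1-\theta_+^2)\delta\bigr)^2/32.
\]
By (b) and \eqref{eq:D}, $D_{m_0}(w,x)\ge p\delta'/2$. Take $c_0=p\delta'/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:finite}]
With $\nu_0=\max T$, the second alternative of Lemma~\ref{lem:key} never occurs. By \eqref{eq:H}, $H_n(w,x)\le(1-c_0)^{\lfloor n/m_0\rfloor}$ for all $w$ and all unit $x$. Both assertions now follow from Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
We may assume that $\|x\|=1$. Write $T=\{\nu(1)<\nu(2)<\cdots\}$. The unit sphere of $E$ has dimension $d-1$. For each $m\in\Z_+$, we can thus choose unit vectors $t_j$, $2^m\le j<2^{m+1}$, such that every unit vector is within $C2^{-m/(d-1)}$ of one of them. Define stationary weights by
\[
q_a=\Bigl(1-\frac1{2j^2}\Bigr)\|B_at_j\|^2+\frac1{2j^2\,\#S^{(\nu(j))}},\qquad a\in S^{(\nu(j))}.
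\]
Let $m(n)$ be the largest $m$ with $2^{m+1}-1\le k_n$, so that $2^{m(n)}>k_n/4$. For a word $w$ of length $n$, set $L_w=\nu(j)$, where $j\in[2^{m(n)},2^{m(n)+1})$ is chosen so that $t_j$ is nearest to $x_w$. If $B_wx=0$, take any $j$ in this range. Then (1) holds.

Since $\sum_a\|B_ax_w\|\,\|B_at_j\|\ge|\sum_a\la B_ax_w,B_at_j\ra|=|\la x_w,t_j\ra|$, we have
\[
H_1(w,x_w)\ge\Bigl(1-\frac1{2j^2}\Bigr)|\la x_w,t_j\ra|\ge1-Ck_n^{-2/(d-1)}.
\]
By \eqref{eq:H}, every $w\in W_n$ with $B_wx\ne0$ satisfies
\[
H_\infty(w,x_w)\ge\beta_n:=\prod_{l\ge n}\max\{0,\,1-Ck_l^{-2/(d-1)}\},
\]
and $\beta_n\to1$ as $n\to\infty$. Let $N\subset\Sigma$ be $\lambda_\emptyset$-null. Applying \eqref{eq:N} in each cylinder of generation $n$ gives $P_{\emptyset,x}([w]\setminus N)\ge\beta_n^2P_{\emptyset,x}([w])$. Summing over $w\in W_n$ and letting $n\to\infty$, we get $P_{\emptyset,x}(N)=0$. Thus $P_{\emptyset,x}\ll\lambda_\emptyset$, and (2) follows from Lemma~\ref{lem:reduce}.
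\end{proof}

For Theorem~\ref{th:plane}, the idea is that the weights can keep up with the energy only if the levels increase rapidly from one generation to the next. Let $\nu_1$ be as in Lemma~\ref{lem:spread}.

\begin{lemma}\label{lem:boost}
Let $d=2$. There is an absolute constant $c_1\in(0,1)$ with the following property. Let $w\in W_n$ and $k,l\in\N$. Suppose that each of the generations $n+1,\dots,n+l$ uses at most $k$ levels, that $L_w\ge\nu_1$, and that $L_w^{(21/20)^l}\ge k$. Then, for every unit $x$,
\[
D_{l+1}(w,x)\ge c_1^{l+1}k^{-2}.
\]
\end{lemma}
\begin{proof}
As a function of $x$, $D_1(w',x)$ depends only on $|w'|$ and $L_{w'}$. Let $t(|w'|,L_{w'})$ be a unit vector that minimizes it. By \eqref{eq:tri} and Lemma~\ref{lem:id},
\begin{equation}\label{eq:best}
D_1(w',x)\ge c\,\bigl\la x,t(|w'|,L_{w'})^\perp\bigr\ra^2.
\end{equation}

We argue by induction on $l$. Let $\nu=L_w$. If $\nu^{21/20}\ge k$, let $T'$ be the set of levels used in generation $n+1$. Otherwise, let $T'=T\cap[2,\nu^{21/20}]$; this case requires $l\ge2$. In both cases, $\#T'\le k':=\min\{k,\nu^{21/20}\}$. Apply Lemma~\ref{lem:spread} with $k'$ and $X=\{t(n+1,\nu')\mid\nu'\in T'\}$, and let $a$ belong to the resulting set $Z$.

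If $L_{wa}\in T'$, then \eqref{eq:best} gives $D_l(wa,x_a)\ge D_1(wa,x_a)\ge c_1k^{-2}$, provided that $c_1$ is small. If $L_{wa}\notin T'$, then we are in the second case and $L_{wa}>\nu^{21/20}$. The induction hypothesis then applies to $wa$ and $l-1$. Either way, $D_l(wa,x_a)\ge c_1^lk^{-2}$. By \eqref{eq:D},
\[
D_{l+1}(w,x)\ge\tfrac12M_Z(x)\,c_1^lk^{-2}.
\]
This is at least $c_1^{l+1}k^{-2}$ when $c_1$ is at most half the constant of Lemma~\ref{lem:spread}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:plane}]
(1) Take $m_0$ and $c_0$ from Lemma~\ref{lem:key} with $\nu_0=\nu_1$. For $k\in\N$, put
\[
l=\Bigl\lceil\frac{\log\log3k}{\log(21/20)}\Bigr\rceil,\qquad m(k)=m_0+l,\qquad\kappa=1+\frac{\log(1/c_1)}{\log(21/20)}.
\]
Then $\nu_1^{(21/20)^l}\ge k$ and $m(k)\le C\log3k$. Let $w\in W_*$, and suppose that each of the generations $|w|,\dots,|w|+m(k)-1$ uses at most $k$ levels. We claim that, for every unit $x$,
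\begin{equation}\label{eq:window}
D_{m(k)}(w,x)\ge\tfrac12c_0c_1^{l+1}k^{-2}\ge c\,k^{-2}(\log3k)^{1-\kappa}.
\end{equation}
This is clear under the first alternative of Lemma~\ref{lem:key}. Under the second, apply Lemma~\ref{lem:boost} to $wv$ and use \eqref{eq:D}.

Let $\phi(k)=k^{-2}(\log3k)^{-\kappa}$. By Cauchy condensation, $\sum_s2^s\phi(k_{2^s})=\infty$. The indices $s$ with $k_{2^s}>2^s$ contribute a finite amount to this sum. For any other large $s$, put $k=k_{2^s}$. The generations in $[2^{s-1},2^s)$ contain at least $2^{s-2}/m(k)$ disjoint intervals of length $m(k)$. By \eqref{eq:H} and \eqref{eq:window}, these generations reduce $H_n(w,x)$ by a factor of at most $\exp(-c2^s\phi(k))$, provided that $2^{s-1}\ge|w|$. Hence $H_\infty(w,x)=0$ for all $w\in W_*$ and all unit $x$, and Lemma~\ref{lem:reduce} applies.

(2) Fix $l\in\N$ with $(21/20)^l\eps\ge2$. Let $s$ be large, with $k=k_{2^s}\le2^s$. Every $w\in W_*$ with $|w|\ge2^{s-1}$ satisfies $L_w\ge\nu_1$ and $L_w^{(21/20)^l}\ge2^{2s-2}\ge k$. Lemma~\ref{lem:boost} therefore gives $D_{l+1}(w,x)\ge c_1^{l+1}k^{-2}$ whenever $2^{s-1}\le|w|<2^s-l$. We conclude as in (1), with $\phi(k)=k^{-2}$ and intervals of the fixed length $l+1$.
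\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
By \eqref{eq:H} and Lemma~\ref{lem:reduce}, for (1) and (2) it suffices to find $m$ and $c>0$ such that $D_m(w,x)\ge c$ for all $w\in W_*$ and all unit $x$. When $d\ge3$, property (b) and Lemma~\ref{lem:r} bound $\|B_{v(m,l)}x\|^2$ below in terms of $d$ and $m$ only.

(1) The case $d=2$ is Theorem~\ref{th:plane} with $k_n=1$. For $d\ge3$, let $v=v(2l_0,0)$ and $v'=v(2l_0,l_0)$. By (a), $\la x_v,u_j\ra^2\le1/2$ and $\la x_{v'},u_j\ra^2\ge4/5$. Since $L_{wv}=L_{wv'}$, \eqref{eq:tri} and Lemma~\ref{lem:id} show that $D_1(wv,x_v)$ or $D_1(wv',x_{v'})$ is at least $c$. Now use \eqref{eq:D}.

(2) Here $D_1(w,x)$ is invariant under permutations of the coordinates of $x$. Applying \eqref{eq:tri} and Lemma~\ref{lem:id} to $x$ and its image under a transposition, we get
\[
D_1(w,x)\ge c\max_{i,j}\bigl(\la x,u_i\ra^2-\la x,u_j\ra^2\bigr)^2.
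\]
For $d=2$, the right-hand side is bounded below by \eqref{eq:cos}. For $d\ge3$, the word $v=v(l_0,0)$ satisfies $\la x_v,u_i\ra^2\ge4/5$ and $\la x_v,u_j\ra^2\le1/2$. Hence $D_1(wv,x_v)\ge c$, and \eqref{eq:D} applies.

(3) Choose a level $\nu_0$ of positive probability, and take $m_0$ and $c_0$ from Lemma~\ref{lem:key}. Call a word $w$ \emph{good} if $L_{wv}\le\nu_0$ for all $v$ below $w$ with $|v|<m_0$. This event has a probability $p>0$ that does not depend on $w$. If $w$ is good, then $H_{m_0}(w,x)\le1-c_0$ for all $q$ and all unit $x$.

Fix $w$ and $x$. For $\omega\in\Sigma^w$, let $N_n(\omega)$ be the number of $s\in\{0,\dots,n-1\}$ for which $w\omega_1\cdots\omega_{sm_0}$ is good. It depends only on the first $nm_0$ letters of $\omega$. The set $W^w_{nm_0}$ and the function $N_n$ are determined by the levels of words shorter than $|w|+nm_0$. The goodness of a word of length $|w|+nm_0$ is independent of those levels. By induction, the expectation of $\int2^{-N_n}dP_{w,x}$ equals $(1-p/2)^n$. So, almost surely, $N_n\to\infty$ $P_{w,x}$-a.e.

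Almost surely, this holds for all words $w$ and all members $x^1,\dots,x^d$ of a fixed orthonormal basis of $E$. Since $P_{w,x}\le\sum_sP_{w,x^s}$, it then holds for every unit $x$. Fix such an $L$ and any $q\in\cA$. Induction on $n$ gives
\[
\sum_{v\in W^w_{nm_0}}\|B_vx\|\sqrt{q(v|w)}\,(1-c_0)^{-N_n(v)}\le1.
\]
Splitting the sum that defines $H_{nm_0}$ according to whether $N_n\ge M$, we obtain
\[
H_{nm_0}(w,x)\le(1-c_0)^M+P_{w,x}(N_n<M)^{1/2}.
\]
Letting $n\to\infty$ and then $M\to\infty$ gives $H_\infty(w,x)=0$. Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Concluding remarks}
\begin{enumerate}
\item Let $d=2$ and $\#T=k$. By \eqref{eq:window}, the exponent in Theorem~\ref{th:finite} can be taken to be $c\,k^{-2}(\log3k)^{-\kappa}$, whatever the elements of $T$ are. For large $k$, the construction in the proof of Theorem~\ref{th:counter}, with $k_n\equiv k$, shows that no exponent larger than $Ck^{-2}$ is valid for all $L$ and $q$.
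\item Tsougkas proved that every $A_a$ is invertible, in \cite{Ts19} for $d=2$ and in \cite{Ts26} for all $d$. Given this, $P_{\emptyset,x}$ charges every cylinder, and the last step in the proof of Theorem~\ref{th:counter} also works with the two measures exchanged. Thus $\mu_{\la h\ra}$ and $\mu_q$ are in fact equivalent in that theorem. None of the theorems above relies on invertibility.
\item Two questions remain open. We do not know whether the logarithm in Theorem~\ref{th:plane}\,(1) can be removed; it arises from the $O(\log\log k)$ applications of Lemma~\ref{lem:spread} needed to reach a level of size $k$. For $d\ge3$ and infinite $T$, we have no analogue of Theorem~\ref{th:plane}, because the conjugate function of Lemma~\ref{lem:asym} is a planar construction.
\end{enumerate}

\end{document}
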